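\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tr}{\mathrm{tr}}

\title[Cremona transformations and orbit data]{Cremona transformations, surface automorphisms and orbit data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which orbit data of positive entropy are realized by quadratic Cremona transformations, without assuming that there is an invariant curve. All such data occur except the cyclic data with two orbits of length two. The exceptions give essential Weyl group elements that are not realized by any rational surface automorphism. Infinitely many of the other data cannot be realized by a transformation that properly fixes a cubic, and we obtain these from a topological argument in the real plane.
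\end{abstract}

\maketitle

\section*{Introduction}

A quadratic Cremona transformation $f$ of the complex plane $\cp^2$ has three base points $p_1^+,p_2^+,p_3^+$, and its inverse has three base points $p_1^-,p_2^-,p_3^-$. Given positive integers $n_1,n_2,n_3$ and a permutation $\sigma\in\Sigma_3$, one says that $f$ \emph{realizes the orbit data} $n_1,n_2,n_3,\sigma$ if the orbit of each $p_j^-$ consists of $n_j$ points and ends at $p^+_{\sigma_j}$. Infinitely near points are allowed (see \S1.1). Blowing up the three orbits turns $f$ into an automorphism $\hat f$ of a rational surface. The action of $\hat f$ on cohomology depends only on the orbit data, and the entropy of $\hat f$ is the logarithm of its spectral radius. We say that the data has \emph{positive entropy} when this spectral radius exceeds $1$. The question we settle here is which data of positive entropy actually occur.

Bedford and Kim \cite{bk1} and McMullen \cite{mcm} realized the cyclic data with lengths $1,1,n$. Diller \cite{dil} studied the general problem for transformations that \emph{properly fix} a reduced cubic $C$, meaning that $f(C)=C$ and no $p_j^\pm$ is a singular point of $C$. He showed that the cuspidal cubic accounts for most orbit data, but several infinite families with repeated orbit lengths are left over. Uehara \cite{ueh} and Kim \cite{kim2} extended the cuspidal construction to transformations of any degree. They obtain every possible value of the entropy, by exchanging the data that the construction misses for other data with the same spectral radius. This does not decide whether the missed data are realizable. Our main result does so in degree two.

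\begin{theo}\label{main}
Let $n_1,n_2,n_3,\sigma$ be orbit data of positive entropy. If $\sigma$ is a $3$-cycle and two of the $n_j$ equal $2$, then no quadratic transformation realizes the data. In every other case, some quadratic transformation does.
\end{theo}

The obstruction requires a correction to \cite[Theorem 3]{dil}, whose list of exceptions does not include these data. Some cases omitted in \cite{dil} are also discussed in \cite{kim2}. We therefore prove the statement that we need about the cuspidal cubic (Theorem \ref{cusp}), following Diller's method.

The obstruction also bears on the Weyl group $W_N\subset O(\Z^{1,N})$. An element of $W_N$ is \emph{realizable} if it is the action of an automorphism of some blowup of $\cp^2$ at $N$ possibly infinitely near points, in the basis given by a line and the exceptional divisors. It is \emph{essential} if it is not conjugate into the subgroup generated by a proper subset of the $N$ simple reflections. Kim \cite{kim1} found an inessential element of $W_{14}$ that is not realizable, and asked whether all essential elements are realizable for $N\geq10$. In \cite{kim2} she gave an essential element that cannot be realized on a surface with an irreducible reduced anticanonical curve. The answer to her question is negative for every $N$.

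\begin{theo}\label{weyl}
For each $N\geq 10$, the group $W_N$ contains an essential element with spectral radius greater than $1$ that is not realizable.
\end{theo}

Most of our work goes into the existence part of Theorem \ref{main}. Invariant cubics cannot suffice for this.

\begin{theo}\label{nocubic}
Let $n\geq12$ be divisible by $6$. The orbit data $n_1=n_2=n_3=n$, $\sigma=(123)$ is realizable, but no realization properly fixes a cubic.
\end{theo}

Bedford and Kim \cite{bk2} found individual automorphisms without invariant curves by computing in an explicit family. We need an argument that works for orbits of arbitrary length. We impose a symmetry of order two or three, which leaves two parameters and a single orbit to control, and then take the parameters to be real. The orbit is followed for as long as it remains in a certain triangle. If it never landed on a vertex at the prescribed time, then its position would define a map from a disk to the circle with degree $\pm1$ on the boundary, which is impossible.

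The paper is arranged as follows. In \S1 we fix conventions, find the obstruction and prove Theorem \ref{weyl}. In \S2 we use irreducible cubics to reduce Theorem \ref{main} to two families of data. In \S3 we introduce the symmetric transformations and realize some of the remaining data explicitly. The topological argument occupies \S4, and \S5 completes the proofs of Theorems \ref{main} and \ref{nocubic}. Throughout, $\omega=e^{2\pi i/3}$.

\section{Quadratic transformations and orbit data}

\subsection{Realizations}
A \emph{point} may be infinitely near; it is \emph{proper} if it belongs to $\cp^2$. We index base points as in \cite[\S1.2]{dil}. When they are proper, $p_j^-$ is the image of the exceptional line opposite $p_j^+$. In general, $p_j^-$ is infinitely near $p_i^-$ exactly when $p_j^+$ is infinitely near $p_i^+$.

The map $f$ lifts to an isomorphism from the blowup of the $p_j^+$ to the blowup of the $p_j^-$. So it induces a bijection $f_\bullet$ from the points other than the $p_j^+$ to the points other than the $p_j^-$. We say that $f$ \emph{realizes} $n_1,n_2,n_3,\sigma$ if the points $p_{j,k}=f_\bullet^k(p_j^-)$ are defined for $0\leq k<n_j$ and $p_{j,n_j-1}=p^+_{\sigma_j}$.

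These $N=n_1+n_2+n_3$ points are distinct because $f_\bullet$ is injective. If one of them is infinitely near a point $q$, then the orbit of $q$ must also reach a base point, so $q$ is one of them. Hence we can blow them up, and $f$ lifts to an automorphism $\hat f$. Let $H$ be the class of a line and $E_{j,k}$ the total exceptional class of $p_{j,k}$, and put $\alpha=H-\sum_jE_{j,0}$. Then $\hat f_*$ is given by
\begin{equation}\label{action}
H\mapsto H+\alpha,\qquad E_{j,0}\mapsto E_{j,1}\mapsto\dots\mapsto E_{j,n_j-1}\mapsto E_{\sigma_j,0}+\alpha.
\end{equation}
Conversely, if an automorphism of a blowup of $\cp^2$ acts by \eqref{action} on $H$ and some of the exceptional classes, then it descends to a quadratic transformation realizing the data. Usually we can work with ordinary orbits.

\begin{lem}\label{ordinary}
Suppose that the base points of $f$ are proper, and that for each $j$ the ordinary orbit of $p_j^-$ first meets a base point of $f$ after $n_j-1$ steps, at $p^+_{\sigma_j}$. Then $f$ realizes $n_1,n_2,n_3,\sigma$.
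\end{lem}

\begin{proof}
The maps $f$ and $f_\bullet$ agree off the exceptional lines. If the orbit of $p_j^-$ met such a line before its last point, the next point would be some $p_i^-$. Then $\sigma_i=\sigma_j$, so $i=j$. The orbit would be periodic and would never reach a base point.
\end{proof}

Relabeling the indices does not affect realizability. We write $(n_1,n_2,n_3)_\tr$ for data with $\sigma=(12)$ and $(n_1,n_2,n_3)_\cyc$ for data with $\sigma=(123)$.

\begin{lem}\label{convert}
If $n\geq2$ and $(n,n,2)_\tr$ has a realization with proper base points, then $(n,n,1)_\cyc$ is realizable.
\end{lem}

\begin{proof}
Write $A_k,B_k,C_k$ for $E_{1,k},E_{2,k},E_{3,k}$. The class $H-A_0-C_0-C_1=\hat f_*(A_{n-1}-C_0)$ is not effective, since $p_3^-$ is proper. So $p_1^-,p_3^-,p_3^+$ are not collinear. The quadratic transformation based at these points gives a new morphism from the surface to $\cp^2$. Its line class is $H'=2H-A_0-C_0-C_1$, and the exceptional classes $A_0,C_0,C_1$ are replaced by $H-C_0-C_1$, $A'=H-A_0-C_0$ and $C'=H-A_0-C_1$. By \eqref{action},
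\begin{gather*}
H'\mapsto 2H'-A_1-B_0-C',\qquad A_1\mapsto\dots\mapsto A_{n-1}\mapsto A'\mapsto H'-A_1-B_0,\\
C'\mapsto H'-A_1-C',\qquad B_0\mapsto\dots\mapsto B_{n-1}\mapsto H'-B_0-C'.
\end{gather*}
This is \eqref{action} for cyclic data with lengths $n,1,n$.
\end{proof}

\subsection{The characteristic equation}
Formula \eqref{action} defines an element of $W_N$ whether or not the data is realizable. It is a permutation $S$ of the $E_{j,k}$ followed by reflection in $\alpha$. For $a>1$, the system
\begin{equation}\label{ys}
a^{n_j}y_j=1+y_{\sigma_j},\qquad j=1,2,3,
\end{equation}
has a unique solution, and the $y_j$ are positive. A nonzero linear form that is multiplied by $a$ under \eqref{action} cannot vanish on $\alpha$. If its value on $\alpha$ is $1$, then its value on $E_{j,k}$ is $a^ky_j$ and its value on $H$ is $1/(a-1)$. So $a$ is an eigenvalue if and only if
\begin{equation}\label{char}
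(a-1)(1+y_1+y_2+y_3)=1.
\end{equation}
We use two standard facts. The group $W_N$ has no element of spectral radius greater than $1$ when $N\leq9$ (see \cite{mcm}). For data of positive entropy, the spectral radius $a$ is an eigenvalue and is Galois conjugate to $a^{-1}$ (see \cite[Proposition 2.1]{dil} and the remark after it).

For cyclic data the left side of \eqref{char} tends to $9/N$ as $a\to1$. So cyclic data has positive entropy exactly when $N\geq10$.

\begin{lem}\label{range}
If $(n,n,m)_\tr$ has positive entropy, then $2/n+1/m<1$.
\end{lem}

\begin{proof}
Here $y_1=y_2=1/(a^n-1)$ and $y_3=1/(a^m-1)$. If $m=1$ or $n\leq2$, the left side of \eqref{char} exceeds $1$ for all $a>1$. If $(n,m)=(4,2)$, it exceeds $1$ by $(a-1)^2(a^3-1)/(a^4-1)$. The other pairs with $2/n+1/m\geq1$ have $N\leq9$.
\end{proof}

\subsection{An obstruction}

\begin{thm}\label{obstruction}
For $m\geq3$, no quadratic transformation realizes $(2,2,m)_\cyc$.
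\end{thm}

\begin{proof}
Suppose that $f$ does. With $A_k,B_k,C_k$ as above, $\hat f_*$ acts by
\begin{multline*}
C_{m-3}+A_1+B_1-H\mapsto C_{m-2}-A_0\mapsto C_{m-1}-A_1\mapsto A_0-B_0\\
\mapsto A_1-B_1\mapsto B_0-C_0\mapsto B_1-C_1\mapsto H-A_0-B_0-C_2
\end{multline*}
and
\begin{multline*}
H-B_1-C_{m-1}-C_{m-3}\mapsto B_0-C_{m-2}\mapsto B_1-C_{m-1}\\
\mapsto C_0-A_0\mapsto C_1-A_1\mapsto C_2+A_0+C_0-H.
\end{multline*}
Each chain contains a class of degree $1$ and a class of degree $-1$. So neither the classes shown nor their negatives are effective. In particular no $p_i^-$ is infinitely near another, and all the base points are proper.

Take the $p_j^+$ to be the coordinate points. Then
$$
f[x_1:x_2:x_3]=[x_2x_3\,u+x_1x_3\,v+x_1x_2\,w],
$$
where $u,v,w\in\C^3$ represent $p_1^-,p_2^-,p_3^-$. The points $f_\bullet(p_1^-)=p_2^+$ and $f_\bullet(p_2^-)=p_3^+$ are proper, so no entry of $u$ or $v$ is zero. The vanishing of the first coordinate of $f(u)$ and the second coordinate of $f(v)$ gives
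$$
1+\frac{w_1}{u_3}=-\frac{v_1}{u_2},\qquad 1+\frac{w_2}{v_3}=-\frac{u_2}{v_1}.
$$
Multiplying, we find that $u_3w_2+v_3w_1+w_1w_2=0$. The third coordinate of $f(w)$ is $w_3$ times this quantity. Hence $q=f(p_3^-)$ lies on the line that $f$ contracts to $p_3^-$.

The point $q$ is either $p_{3,1}$ or, if $p_3^-$ lies on an exceptional line, some $p_i^-$. None of these is a base point of $f$. Thus $f(q)=p_3^-$, and every $p_{3,k}$ lies over $p_3^-$ or $q$. This contradicts $p_{3,m-1}=p_1^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Consider the element \eqref{action} for the data $(2,2,N-4)_\cyc$. Its spectral radius exceeds $1$, and by Theorem \ref{obstruction} it is not realizable. If it fixes a vector $x$, then $Sx=x+(x\cdot\alpha)\alpha$. Comparing coefficients of $H$ gives $x\cdot\alpha=0$ and $Sx=x$. Since $S$ is an $N$-cycle, $x$ is a multiple of $3H-\sum E_{j,k}$. On the other hand, a group generated by fewer than $N$ reflections of $\R^{1,N}$ fixes a plane pointwise. So the element is essential.
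\end{proof}

\section{Irreducible cubics}

Let $C$ be an irreducible cubic, and identify its regular part with a group $\C/\Gamma$ so that collinear triples sum to zero. Suppose $a\Gamma=\Gamma$, where $a\in\C^*$. By \cite[Theorem 1]{dil}, there is a quadratic transformation properly fixing $C$, with base points $p_j^+\in\C/\Gamma$ and restriction $z\mapsto az+b$, if and only if $a\sum p_j^+=3b\neq0$. In that case $p_j^-=ap_j^+-2b$. Repeated points are understood to be infinitely near along $C$. When $a\neq1$, we can move the origin to a fixed point $z_0$ and put $u=-3z_0$. The statement then takes the following form.

\begin{prop}[Diller]\label{diller}
Suppose that $a\neq1$ and that $u,y_1,y_2,y_3\in\C/\Gamma$ satisfy
$$
\eta:=(a-1)u\neq0,\qquad y_1+y_2+y_3=u-\eta.
$$
Then some quadratic transformation properly fixes $C$ and, in a translated coordinate, acts on it by $y\mapsto ay$ with $p_j^-=y_j$ and $ap_j^+=y_j+\eta$. Every quadratic transformation that properly fixes $C$ with $a\neq1$ has this form.
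\end{prop}

The next proof is based on that of \cite[Theorem 3.6]{dil}, which is the source of the Galois conjugation argument. The analysis of the cyclic case is different.

\begin{thm}\label{cusp}
Orbit data of positive entropy is realized by a transformation properly fixing a cuspidal cubic, unless after relabeling it has one of the forms
$$
(n,n,m)_\tr,\qquad (n,n,n)_\cyc,\qquad (n,n,1)_\cyc,\qquad (2,2,m)_\cyc.
$$
\end{thm}

\begin{proof}
Let $a$ be the spectral radius and let the $y_j$ solve \eqref{ys}. By \eqref{char}, Proposition \ref{diller} applies with $\Gamma=0$ and $\eta=1$. For the resulting $f$, the segment $Y_j=\{a^ky_j:0\leq k<n_j\}\subset C$ runs from $p_j^-$ to $p^+_{\sigma_j}$. If the segments are disjoint, then $f$ realizes the data. If $Y_i$ meets $Y_j$, then $y_i=a^ky_j$ for some $k\in\Z$. Applying the Galois conjugation $*$ that inverts $a$, we get $y_i^*=a^{-k}y_j^*$ as well.

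Suppose first that $\sigma^2=\mathrm{id}$. Then
$$
y_j=\frac{1+a^{n_{\sigma_j}}}{a^{n_j+n_{\sigma_j}}-1},\qquad y_j^*=-a^{n_j}y_j,
$$
so $2k=n_j-n_i$. Thus two segments that meet either coincide, or else one lies in the other and contains neither of its ends. If $Y_i=Y_j$, then $y_{\sigma_i}=y_{\sigma_j}$ by \eqref{ys}. For $\sigma=(12)$, any such coincidence forces $y_1=y_2$ and hence $n_1=n_2$, which is excluded. So segments coincide only when $\sigma$ is the identity.

Over each regular $y\in C$ lie successive points of $C$ of heights $0,1,2,\dots$, the proper one having height $0$. In passing from $y$ to $ay$, the map $f_\bullet$ lowers heights by the number of segments ending at $y$ and raises them by the number starting at $ay$. Order the segments by length and then by index, and index coincident $p_j^-$ by increasing height. By induction on $k$, the point $p_{j,k}$ is defined for $k<n_j$, and its height is the number of segments that contain $a^ky_j$ and precede $Y_j$. For $k=n_j-1$ this is the height of $p^+_{\sigma_j}$. So $f$ realizes the data.

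Now let $\sigma=(123)$. We show that the segments are disjoint. By symmetry, suppose that $Y_1$ meets $Y_2$, with $y_1=a^ky_2$. We have
$$
(a^N-1)y_1=1+a^{n_3}+a^{n_2+n_3},\qquad (a^N-1)y_2=1+a^{n_1}+a^{n_1+n_3}.
$$
With $\tau_r=a^r+a^{-r}$, the equation $y_1y_1^*=y_2y_2^*$ reads $\tau_{n_2}+\tau_{n_2+n_3}=\tau_{n_1}+\tau_{n_1+n_3}$. Hence $n_1=n_2=:n$, and $|k|<n$. If $k=0$, then $n_3=n$, which is excluded. So $k\neq0$ and $n\geq2$. The remaining exclusions leave $n\geq3$ and $n_3\geq2$.

If $y_2\geq ay_1$, then \eqref{ys} gives $1+y_3\geq a(1+y_2)$ and $1+y_1\geq a^2y_3$. These three inequalities imply
$$
y_1\leq\frac{1+a^2-a^3}{a^4-1},\qquad y_3\leq\frac{a^2-a+1}{a^4-1},\qquad 1+y_2\leq\frac{a^3+a-1}{a^4-1}.
$$
If instead $y_1\geq ay_2$, then \eqref{ys} gives $1+y_2\geq a(1+y_3)$ and $1+y_2\geq a^3y_1$, so
$$
y_2\leq\frac1{a^4-1},\qquad y_1\leq\frac a{a^4-1},\qquad 1+y_3\leq\frac{a^3}{a^4-1}.
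$$
Thus $(a^4-1)(1+\sum y_j)$ is at most $1+2a^2$ or $1+a+a^3$. But by \eqref{char} it equals $1+a+a^2+a^3$.
\end{proof}

By Lemma \ref{convert} and Theorem \ref{obstruction}, it remains to realize $(n,n,m)_\tr$, with proper base points, and $(n,n,n)_\cyc$. A smooth cubic takes care of two small cases.

\begin{eg}\label{hex}
The data $(6,6,m)_\tr$ is realizable for $m=2,3$. Apply Proposition \ref{diller} with $a=e^{\pi i/3}$, $\Gamma=\Z[a]$, $u=a/2$, $\eta=1/2$ and
$$
y_1=x,\qquad y_2=x+\tfrac12,\qquad y_3=\tfrac a2-2x.
$$
Here $x=\sqrt{-3}/12$ if $m=2$, and $x=\sqrt{-3}/8$ if $m=3$. Then $a^{n_j}y_j=y_{\sigma_j}+\eta$ for each $j$. The squared distances from $y_1,y_2,y_3$ to $\Gamma$ are $\frac1{48},\frac{13}{48},\frac4{48}$ in the first case and $\frac3{64},\frac{19}{64},\frac4{64}$ in the second. Multiplication by $a$ preserves this quantity, which is $0$, $\frac14$ or $\frac13$ at points of period less than $6$. So the $12+m$ orbit points are distinct, and Lemma \ref{ordinary} applies.
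\end{eg}

\section{Transformations with a symmetry}

\subsection{Symmetry of order two}
For $s,t\in\C$ and $c\in\C^*$, consider the quadratic transformation
$$
g(x,y)=\left(y,\ sy-c\,\frac{1-y^2}{x-ty}\right).
$$
It commutes with $(x,y)\mapsto(-x,-y)$, and its base points are
$$
p_2^+=-p_1^+=(t,1),\quad p_3^+=[1:0:0],\qquad p_1^-=-p_2^-=(1,s),\quad p_3^-=[0:1:0].
$$
The orbit of $p_1^-$ consists of the points $(z_{k-1},z_k)$, $k\geq1$, where
\begin{equation}\label{rec}
z_0=1,\qquad z_1=s,\qquad (z_{k+1}-sz_k)(z_{k-1}-tz_k)=c(z_k^2-1).
\end{equation}
The line at infinity is invariant, and $g$ acts on it by
$$
M[x:y]=[x-ty:sx+(c-st)y].
$$
By Lemma \ref{ordinary}, $g$ realizes $(n,n,m)_\tr$ under the following two conditions.
\begin{itemize}
\item[(A)] The point $(z_{k-1},z_k)$ differs from $\pm(t,1)$ for $k<n$ and equals $(t,1)$ for $k=n$.
\item[(B)] The least $k\geq0$ with $M^k[0:1]=[1:0]$ is $m-1$.
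\end{itemize}
Put $P=st$ and $e=c-P$. For $k=1,2,3,4$, the second coordinate of $M^k[0:1]$ is
\begin{equation}\label{inf}
e,\qquad e^2-P,\qquad e^3-P(1+2e),\qquad e^4-P(1+2e+3e^2)+P^2.
\end{equation}
In particular, (B) holds with $m=2$ if $c=st$, and with $m=3$ if $c=st+\sqrt{st}$.

The maps in the next two propositions fix reducible cubics, of the kind treated in \cite[\S4]{dil} and \cite{kim1}. We verify them directly.

\begin{prop}\label{odd}
If $n$ is odd and $(n,n,m)_\tr$ has positive entropy, then it has a realization with proper base points.
\end{prop}

\begin{proof}
Let $a$ be the spectral radius. Equation \eqref{char} says that
$$
b:=(a-1)\frac{a^n+1}{a^n-1}=\frac{a^m-a}{a^m-1}.
$$
Take $s=a-b$, $t=(1-b)/a$ and $c=b^2/a$. The line $y=ax-b$ is invariant, and $z_k=1-2(a^k-1)/(a^n-1)$. So the orbit of $p_1^-$ ends at $p_1^+$ after $n-1$ steps. In the coordinate $\theta=x/(ax-y)$, the map $M$ is $\theta\mapsto a\theta+(a-1)/(a^m-a)$. It takes $0$ to $1/a$ in exactly $m-1$ steps, which is (B). Now pass from $g$ to $-g$. This exchanges $p_1^-$ and $p_2^-$, and leaves $M$ and the $p_j^+$ unchanged. Since $n-1$ is even, $-g$ realizes $(n,n,m)_\tr$.
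\end{proof}

\begin{prop}\label{trig}
Suppose $n,m\geq4$ and $(n,m)\neq(4,4),(4,5)$. Then some $g$ realizes $(n,n,m)_\tr$.
\end{prop}

\begin{proof}
Let $d=(n-2)(m-1)-2$. The hypotheses give $d>m$ and $d\geq n$, and also $d\geq2n$ when $m$ is odd. Put $\delta=\pi/d$ and $\beta=(m-1)\delta$, so that $n\beta=2m\delta+\pi$. Since $\gcd(d,m-1)=\gcd(2,m-1)$, we have $\sin k\beta\neq0$ for $0<k<n$. Take
$$
s=t=\frac{\sin\delta}{\sin m\delta},\qquad c=\frac{\sin^2\beta}{\sin^2m\delta},\qquad z_k=\frac{\sin(m\delta-k\beta)}{\sin m\delta}.
$$
Then
$$
z_{k+1}-sz_k=-\frac{\sin\beta\,\sin k\beta}{\sin^2m\delta},\qquad z_{k-1}-tz_k=-\frac{\sin\beta\,\sin(n-k)\beta}{\sin^2m\delta},
$$
from which \eqref{rec} and (A) follow. By induction, $M^k[0:1]=[\sin k\delta:\sin(k\delta-\beta)]$. This gives (B).
\end{proof}

\begin{eg}\label{four}
The data $(4,4,m)_\tr$ is realizable for $m=3,4,5$. Take $t=-s$, so that $s^2=-P$. The sequence $1,\ s,\ 1+2P/e,\ t,\ 1$ satisfies \eqref{rec} provided that
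$$
(1+P)e(e+1)+2P(1-P)=0.
$$
Three solutions $(P,e)$ are
$$
(3-2\sqrt2,\ 1-\sqrt2),\qquad \left(\tfrac13,\ \tfrac{-3+\sqrt{-3}}6\right),\qquad (3-2\sqrt2,\ \sqrt2-2).
$$
In each case $c=e+P\neq0$ and $z_1,z_2,z_3\neq\pm1$, so (A) holds. The first term of \eqref{inf} that vanishes is the second, third and fourth, respectively.
\end{eg}

When $c=st$, we have $g(x,y)=(y,z)$ with
\begin{equation}\label{mob}
z=s\,\frac{xy-t}{x-ty},\qquad\text{or equivalently}\qquad \frac{s-z}{s+z}=\frac{x+t}{x-t}\cdot\frac{1-y}{1+y}.
\end{equation}
Set $\kappa=(t-s)/(1-P)$ and $\Delta=(t-s)^2+P(1-\kappa^2)$. Then
\begin{equation}\label{first}
z_2=-s\kappa,\qquad z_3=-\frac{t+s^2\kappa}{1+t\kappa},\qquad z_2-tz_3=\frac{\Delta}{1+t\kappa}.
\end{equation}

\begin{eg}\label{eight}
The data $(8,8,2)_\tr$ is realizable. Take $c=st$, $t=\omega s$ and $2(1-P)^2=3P$. Then $P$ is real, $(t-s)^2=-3P$, $\kappa^2=-2$ and $\Delta=0$. Regard $g$ as a map of $\cp^1\times\cp^1$. The sequence
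$$
1,\quad s,\quad -s\kappa,\quad -s\kappa/t,\quad \infty,\quad t\kappa/s,\quad t\kappa,\quad t,\quad 1
$$
satisfies \eqref{mob}. Indeed, the first half is \eqref{first}. The second half follows by reversing the order and exchanging $s$ and $t$. The middle relation $z_5=-sz_3/t$ holds because $s^3=t^3$.

The six finite interior terms have nonreal squares, so none is $\pm1$, and $g$ is a local isomorphism of $\cp^1\times\cp^1$ wherever $y\neq\pm1$. Since $\cp^1\times\cp^1\setminus\{(\infty,\infty)\}$ is an open subset of the blowup of $\cp^2$ at $p_3^\pm$, we get $g_\bullet^7(p_1^-)=p_2^+$. By symmetry $g_\bullet^7(p_2^-)=p_1^+$. Finally $g_\bullet(p_3^-)=p_3^+$, because $c=st$ and $p_3^-$ lies on no exceptional line.
\end{eg}

\subsection{Symmetry of order three}
Identify the real affine plane with $\C$. In barycentric coordinates for the triangle $1,\omega,\omega^2$, the standard quadratic involution is
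$$
J(z)=\frac{\bar z^2-z}{1-|z|^2}.
$$
For $w\in\C^*$, the map $h_w=-wJ$ is a quadratic transformation defined over $\R$. It commutes with $z\mapsto\omega z$, and it has $p_j^+=\omega^{j-1}$ and $p_j^-=-w\omega^{j-1}$. So $h_w$ realizes cyclic data with lengths $n,n,n$ if the orbit of $-w$ ends at $\omega$ or $\omega^2$ after $n-1$ steps. The next realizations fix three concurrent lines and appear in \cite{kim1}.

\begin{prop}\label{lines}
If $n\geq4$ is not divisible by $3$, then $(n,n,n)_\cyc$ is realizable.
\end{prop}

\begin{proof}
By \eqref{char}, the spectral radius satisfies $a^n(2-a)=2a-1$. In the coordinate $u=1/z$ on the real axis, $h_{1/a}$ is $u\mapsto a(u+1)$. The orbit of $p_1^-$ is the increasing sequence $(a^k(2-a)-a)/(a-1)$, $k\geq1$, which reaches $1$ at $k=n$. So for $h_{\omega/a}=\omega h_{1/a}$, the orbit of $p_1^-$ ends at $\omega^n$ after $n-1$ steps.
\end{proof}

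For $n=6$ we find a solution in characteristic $5$ and lift it by a standard dimension count.

\begin{prop}\label{six}
The data $(6,6,6)_\cyc$ is realizable.
\end{prop}

\begin{proof}
Take indices modulo $3$. For $l=(l_0,l_1,l_2)$, define
$$
F(X)_i=l_iY_i,\qquad Y_i=X_i^2-X_{i+1}X_{i+2}.
$$
With $\tau=\operatorname{diag}(1,\omega,\omega^2)$, we have $F\tau=\tau^{-1}F$. If $l_0l_1l_2\neq0$, then $F$ defines a quadratic transformation with $p_j^+=\tau^j(1,1,1)$ and $p_j^-=\tau^{-j}l$. By Lemma \ref{ordinary}, it suffices to find such an $l$ for which $F^5(l)$ is a nonzero multiple of $(1,\omega,\omega^2)$.

Let $Z\subset\cp^2_{\Z[\omega]}$ be defined by the two equations $F^5(l)_i=\omega^iF^5(l)_0$, $i=1,2$. If $l_0=0$, then $F^5(l)=(0,l_1^{63},l_2^{63})$. So each fiber of $Z$ over $\operatorname{Spec}\Z[\omega]$ misses a line and is therefore finite. Each component of $Z$ has dimension at least one. Hence every point of $Z$ is a specialization of a point of characteristic zero, and it is enough to find a suitable $l$ in characteristic $5$.

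Choose $\iota\in\overline{\mathbf F}_5$ with $\iota^2=2=-3$, and send $\omega$ to $(\iota-1)/2$. The entries of $(a_0,a_1,a_2)=(3,3+\iota,3-\iota)$ have product $1$. So we can choose $l$ with $l_i^3=a_i$ and $l_0l_1l_2=1$. Then $F(l)_i=a_i-1$ and $F^2(X)_i=a_iY_i^2-Y_{i+1}Y_{i+2}$. It follows that
$$
F(l)=(2,2+\iota,2-\iota),\qquad F^3(l)=(0,2,2),\qquad F^5(l)=(2,\iota-1,-\iota-1),
$$
and the last vector is $2(1,\omega,\omega^2)$.
\end{proof}

\section{Real transformations}

\subsection{Orbits in a triangle}
Let $D$ be a closed topological disk, and let $\Lambda\subset D$ be a relatively open set that meets $\partial D$ in an open arc $I$. For each $\lambda\in\Lambda$, let $f$ be a real quadratic transformation with real proper base points, and let $T^+\subset\cp^2(\R)$ be one of the four open triangles with vertices $p_j^+$. Everything is assumed to vary continuously with $\lambda$. The image $T^-=f(T^+)$ is an open triangle with vertices $p_j^-$. Write $F^\pm$ for the closed side of $T^\pm$ opposite $p_1^\pm$. We assume the following.
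\begin{itemize}
\item[(T1)] $F^+$ is disjoint from $\overline{T^-}$.
\item[(T2)] If $\lambda\notin I$, then $F^-$ is disjoint from $\overline{T^+}$. If $\lambda\in I$, then $F^-\cap\overline{T^+}=\{p_1^+\}$, and $p_1^+$ is not an endpoint of $F^-$.
\item[(T3)] If $\lambda\in I$, the sides $p_1^+p_2^+$ and $p_1^+p_3^+$ of $T^+$ cut $\overline{T^-}$ into three sectors at $p_1^+$. The middle sector is $\overline{T^-}\cap\overline{T^+}$, and the outer sector along $p_1^+p_j^+$ contains $p_j^-$.
\end{itemize}
Choose coordinates, continuously in $\lambda$, in which the $p_j^+$ are the coordinate points and $T^+=\{X_1,X_2,X_3>0\}$. On $\overline{T^+}\setminus\{p_1^+\}$ put
$$
\xi=\frac{X_2-X_3}{X_2+X_3}.
$$
This equals $1$ on the side $p_1^+p_2^+$ and $-1$ on the side $p_1^+p_3^+$. For $\lambda\in I$, extend $\xi$ continuously to $\overline{T^-}\setminus\{p_1^+\}$ by making it constant on the outer sectors. Then $\xi(p_2^-)=1$ and $\xi(p_3^-)=-1$. Since $f$ contracts the two sides to $p_3^-$ and $p_2^-$ respectively, we have
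\begin{equation}\label{flip}
\xi\circ f=-\xi\quad\text{on the open sides $p_1^+p_2^+$ and $p_1^+p_3^+$.}
\end{equation}

Let $Q_1\in T^+$ be a point depending continuously on $\lambda$, and put $Q_{k+1}=f(Q_k)$. Let $U_k\subset\Lambda$ be the open set where $Q_1,\dots,Q_k\in T^+$. If $\lambda\in I$ and $Q_k$ is the first point outside $T^+$, we call $(-1)^k\xi(Q_k)=\pm1$ the \emph{sign} of $\lambda$.

\begin{lem}\label{degree}
Suppose that the closure of $U_6$ in $D$ lies in $\Lambda$, and that the sign is $1$ near one end of $I$ and $-1$ near the other. Then for every $\ell\geq6$ there is a parameter in $U_{\ell-1}$ for which $Q_\ell=p_1^+$.
\end{lem}

\begin{proof}
Suppose not. Define $\Psi:D\to S^1$ to be $\exp\bigl(\pi i(-1)^\ell\xi(Q_\ell)\bigr)$ on $U_\ell$ and $-1$ elsewhere. To see that $\Psi$ is continuous, take $\lambda\in\overline{U_\ell}\setminus U_\ell$. Then $\lambda\in\Lambda$. The first $Q_k(\lambda)$ outside $T^+$ has $2\leq k\leq\ell$ and lies in $\partial T^+\cap T^-$. By (T1) it is not on $F^+$.

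Assume that $k<\ell$. As the parameter tends to $\lambda$ within $U_\ell$, every limit of $Q_{k+1}$ lies in $F^-\cap\overline{T^+}$. By (T2), $\lambda\in I$ and the limit is $p_1^+$. But then $p_1^+\notin T^-$, so $Q_k(\lambda)$ lies on an open side of $T^+$ and the limit is $p_2^-$ or $p_3^-$. This is a contradiction. Hence $k=\ell$. Since $Q_\ell(\lambda)\neq p_1^+$, we get $\xi(Q_\ell)\to\pm1$, and $\Psi$ is continuous at $\lambda$.

On $I$ we have $\Psi=e^{\pi iG}$, where $G$ is $(-1)^\ell\xi(Q_\ell)$ on $U_\ell$ and is the sign elsewhere. The function $G$ is continuous. This is clear unless the first point $Q_k$ outside $T^+$ lies on $\partial T^+$ and has $k<\ell$. In that case, $Q_k$ lies on one of the open sides in \eqref{flip}. Nearby orbits leave $T^+$ at time $k$ or $k+1$, and by \eqref{flip} they have the same sign.

Now $G$ changes by $\pm2$ along $I$, while $\Psi=-1$ on the rest of $\partial D$. So $\Psi|_{\partial D}$ has degree $\pm1$. This is impossible for a map that extends over $D$.
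\end{proof}

\subsection{Transpositions}
We apply the lemma to $g$, with $(s,t)\in D=[0,1]^2$ and $c>0$. The set $\Lambda$ will lie in $\{0<s<1,\ 0<t\leq1\}$, and $I$ will lie in $\{t=1\}$. Take
$$
T^+=\{|y|<1,\ x>ty\},\qquad T^-=\{|x|<1,\ y<sx\}.
$$
The side $F^+$ lies in $\{y=1\}$ and $F^-$ lies in $\{x=-1\}$, and (T1)--(T3) are immediate. The outer sectors are $\{y\geq x\}$, where $\xi=1$, and $\{y\leq-1\}$, where $\xi=-1$.

For a suitable $d$, we put $u_k=-z_{d+k}$ and $Q_k=(u_{k-1},u_k)$. Then $Q_\ell=p_1^+$ gives condition (A) with $n=d+\ell$. Note that $Q_{k+1}\in T^+$ implies $u_k>-t$.

\begin{thm}\label{three}
For every $n\geq8$, some real $g$ realizes $(n,n,3)_\tr$.
\end{thm}

\begin{proof}
Let $r=\sqrt{st}$, $c=r^2+r$ and $d=2$. From \eqref{rec},
$$
u_0=\frac{r-s^2}{1-r},\qquad u_1=su_0-c\,\frac{u_0^2-1}{s+tu_0}.
$$
Define $\Lambda$ by $u_0>1$ and $u_1>-1$. The first condition says that $2r>1+s^2$, so $t>s$. Since $c>st$, we have $u_1<s(su_0+t)/(s+tu_0)<s$. Hence $Q_1\in T^+$. When $t=1$, we have
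\begin{equation}\label{top}
s=r^2,\qquad u_0=r+r^2+r^3,\qquad u_1=1-r-r^3.
\end{equation}
So $I$ is an interval, with $u_0=1$ at one end and $(s,t)=(1,1)$ at the other.

At a point of $\overline\Lambda\setminus\Lambda$ other than $(1,1)$, we have $0<s<1$ and either $u_0=1$ or $u_1=-1$. In the first case $Q_1=p_1^-$, $Q_2=(s,-1)$ and $Q_3=p_2^-$. In the second case $Q_2=p_2^-$. Since $p_2^-\notin\overline{T^+}$, the set $U_6$ does not accumulate at such points. The first case and \eqref{flip} also show that the sign is $-1$ near the first end of $I$.

It remains to treat $(1,1)$. The function $\psi(y)=sy-c(1-y^2)/(1-ty)$ is convex on $[-1,s]$, with $\psi(-1)=-s$ and $\psi(s)=-u_0<-1$. On $U_6$, for $k=2,3,4$, we have $-1<u_k<s$ and $u_{k-1}<1$. Hence $u_{k+1}\leq\psi(u_k)\leq-s$. For $k=4,5$, it follows that
$$
c(1+s)(1+u_k)\leq c(1-u_k^2)=(u_{k-1}-tu_k)(su_k-u_{k+1})\leq(1+u_{k-1})(1-s^2).
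$$
Therefore $1-t<1+u_5\leq(1-s)^3/c^2$.

Put $\epsilon=1-r$, so that $1-s\leq2\epsilon$. If we approach $(1,1)$ within $U_6\cup I$, then $t=1+O(\epsilon^3)$. So \eqref{top} holds up to errors $O(\epsilon^2)$, and \eqref{rec} gives successively
$$
u_1=-1+4\epsilon+O(\epsilon^2),\qquad u_2=-1+2\epsilon+O(\epsilon^2),\qquad u_3=-5+O(\epsilon).
$$
Thus $Q_2\in T^+$, while $Q_3$ lies in $\{y<-1\}$. So $U_6$ does not accumulate at $(1,1)$, and the sign is $1$ near that end of $I$. Lemma \ref{degree} now applies.
\end{proof}

\begin{thm}\label{two}
For every $n\geq10$, some real $g$ realizes $(n,n,2)_\tr$.
\end{thm}

\begin{proof}
Let $c=st=P$ and $d=4$, and define $\Lambda$ by
$$
s<t,\qquad \Pi:=4P-2P^2-1-s^4>0.
$$
When $t=1$, we have $\Pi=(1-s)(s^3+s^2+3s-1)$. So $I$ is an interval with one end at $(1,1)$.

On $\overline\Lambda\setminus\{(1,1)\}$ we have $0<s<1$, $0\leq\kappa\leq1$ and $\Delta>0$. From \eqref{mob} and \eqref{first},
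$$
z_3+t=\frac{\kappa(t^2-s^2)}{1+t\kappa},\qquad z_4=-1-\frac{\kappa^2\Pi}{\Delta}.
$$
On $\Lambda$, the second form of \eqref{mob} then gives
$$
\Theta:=\frac{s+u_1}{s-u_1}=\frac{(s+t)(1-P)(2\Delta+\kappa^2\Pi)}{(2t+\kappa(s^2+t^2))\,\Pi}>0.
$$
So $u_0>1$ and $|u_1|<s$, and $Q_1\in T^+$. Two further uses of \eqref{mob} show that $|u_2|<s$ and
\begin{equation}\label{u3}
0<\frac{u_3-s}{u_3+s}=\frac{t+u_1}{t-u_1}\cdot\frac{1-u_2}{1+u_2}<\max(1,\Theta)\,\frac{1+s}{1-s}.
\end{equation}
If $Q_2\in T^+$, then $u_3<su_2<s$, and hence $u_3<-s$. On $U_6$ we also have $u_3>-t$. So there
$$
\frac{u_3-s}{u_3+s}>\frac{t+s}{t-s}\geq\frac{1+s}{1-s}.
$$
Combining this with \eqref{u3} and $1-P\leq1-s^2$, we obtain
\begin{equation}\label{lower}
\kappa\Theta>\frac{s+t}{(1+s)^2}\quad\text{on }U_6.
\end{equation}

There are three kinds of points in $\overline\Lambda\setminus\Lambda$, and $U_6$ accumulates at none of them.
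\begin{itemize}
\item If $s=t$ and $\Pi>0$, then $\kappa\Theta\to0$, contrary to \eqref{lower}.
\item Near $(1,1)$, the inequality $s^4\leq P^2$ gives $\Pi\geq(1-P)(3P-1)$. Hence $\Theta\leq1-\kappa+o(1)$ and $\kappa\Theta\leq\frac14+o(1)$. But the right side of \eqref{lower} tends to $\frac12$.
\item At any other point with $\Pi=0$, we have $\Theta\to\infty$. So $Q_1\to p_1^-$ and $Q_4\to(z_3,-1)$. If $t<1$, this contradicts $u_4>-t$. If $t=1$, then $z_3>-1$ and $Q_5\to p_2^-\notin\overline{T^+}$.
\end{itemize}
At the first end of $I$, the numbers $u_0,\dots,u_4$ tend to $1,\,s,\,-s,\,-(1+s^2)/2,\,-1$. So the sign there is $-1$. At the other end, $\kappa=1$ and $\Theta\to0$. If $Q_2\notin T^+$, then $\xi(Q_2)=1$ because $|u_2|<1$. If $Q_2\in T^+$, then \eqref{u3} gives $u_3<-1$ and $\xi(Q_3)=-1$. Either way the sign is $1$, and Lemma \ref{degree} applies.
\end{proof}

\subsection{Cycles}

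\begin{thm}\label{cycle}
For every $n\geq9$, some $h_w$ realizes $(n,n,n)_\cyc$.
\end{thm}

\begin{proof}
Write $w=\rho e^{i\phi}$ and $v=1+w^3$. Let $D=\{|w-1|\leq1\}$, and define $\Lambda\subset D$ by
$$
\rho>1,\qquad 0<\phi<\pi/6,\qquad \arg v>\pi/6.
$$
On $\partial D$ we have $\arg v=2\phi+\arg(2+e^{2i\phi})$, which increases for $0\leq\phi\leq\pi/6$. So $I$ is an arc, with $\arg v=\pi/6$ at one end and $\phi=\pi/6$ at the other.

\smallskip
\noindent\emph{The triangles.} Let $W$ and $W'$ be the parts of the double wedge $\{x+iy:\sqrt3|y|<|x-1|\}$ where $x>1$ and $x<-\frac12$, respectively. Let $T^+$ be the triangle with finite part $W\cup W'$. Then $J(T^+)=T^+$ and $T^-=-wT^+$, and $F^+$ is the segment $[\omega,\omega^2]$.

For $u=w^{\pm1}$, the segment $-uF^+$ lies in the right half plane on the line $\re(z/u)=\frac12$. On the other hand, $\re(z/u)>\re(1/u)$ on $\overline W\setminus\{1\}$. Now $\re w>\frac12$, and $\re(1/w)\geq\frac12$ with equality exactly on $I$. This gives (T1) and (T2). It also gives (T3), because the lower edge of $W$ belongs to the side $p_1^+p_2^+$, and $p_2^-=we^{-\pi i/3}$ lies below the real axis. Thus $\xi=-1$ on the upper edge of $W$ and in the sector above it.

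\smallskip
\noindent\emph{The starting point.} Let $z_1=-w,z_2,\dots$ be the orbit of $p_1^-$. Put $R=\rho^2$ and $\nu=2\re v>2$, so that $|v|^2=\nu+R^3-1$. Direct computation gives
$$
z_2=\frac{w^2+R\bar w}{R-1},\qquad z_3=1+\epsilon v,\qquad \zeta:=J(z_3)=1-\mu\bar v,
$$
where
$$
\epsilon=\frac{(R-1)^2}{R\nu+R^3-1},\qquad \mu=\frac{3+\epsilon\nu}{\nu+\epsilon|v|^2}.
$$
We take $Q_1=\bar\omega z_4=e^{\pi i/3}w\zeta$. Then $Q_\ell=p_1^+$ means that $z_{\ell+3}=\omega$, which is what we want for $n=\ell+3$.

We claim that $Q_1\in W'$ and $|Q_1|>1$. The condition $\arg v>\pi/6$ says that $\nu^2<3|v|^2$. It gives $\mu\nu<3$ and $\mu|v|^2>\nu$, that is, $\re\zeta>-\frac12$ and $|\zeta|>1$. Since $\im\zeta>0$, we have $0<\arg\zeta<2\pi/3$. Next, $\epsilon|v|^2\leq(R-1)^2\leq1+\rho^3$ because $\rho\leq2$. Hence
$$
\frac3\mu\leq\nu+\epsilon|v|^2\leq3+\rho^3(1+2\cos3\phi)\leq3+3\rho^3\,\frac{\cos2\phi}{\cos\phi}.
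$$
The last step uses $\cos\phi+\cos4\phi=2\cos\frac{5\phi}2\cos\frac{3\phi}2\leq2\cos2\phi$. Therefore
$$
\re(w\zeta)=\rho\bigl(\cos\phi-\mu(\cos\phi+\rho^3\cos2\phi)\bigr)\leq0.
$$
So $|Q_1|>1$ and $5\pi/6\leq\arg Q_1<7\pi/6$, which proves the claim.

\smallskip
\noindent\emph{The boundary $\rho=1$.} For $z=x+iy\in W\cup W'$ with $|z|>1$, we have
$$
-\re J(z)=\frac{x(x-1)-y^2}{x^2+y^2-1}>0.
$$
So $J(z)\in W'$, and $h_w(z)$ lies in the right half plane. Since $J$ is an involution, it follows that $|J|<1$ on $W$. The formula also shows that $-\re J\leq x/(x+1)$ on $W$. On $U_6$ we therefore have $Q_2,Q_3,Q_4\in W$ and $|Q_3|<\rho$, so that
$$
\frac{\cos\phi}\rho<\re\frac{Q_4}w=-\re J(Q_3)<\frac\rho{\rho+1}.
$$
This forces $R>2$.

\smallskip
\noindent\emph{The boundary $\phi=\pi/6$, $R\geq2$.} Here $v=1+i\rho^3$ and $\mu<\frac32$, and $Q_1=-X+iY$ with $X=\mu R^2$ and $Y=\rho(1-\mu)$. We compute
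$$
\im\bigl(e^{-\pi i/6}(Q_2-1)\bigr)=\frac12+R(1-\mu)\frac{2X-1}{X^2+Y^2-1}.
$$
Since $X>\frac12$ and $|Q_1|>1$, this is positive if $\mu\leq1$. If $\mu>1$, then $X>4$ and the fraction is less than $2/X$. The right side then exceeds $\frac12-2(\mu-1)/(\mu R)>\frac16$. So $Q_2$ lies in the right half plane strictly above $W$. Hence $U_6$ does not accumulate here, and the sign near this end of $I$ is $-1$.

\smallskip
\noindent\emph{The boundary $\arg v=\pi/6$, $R\geq2$.} Here $\zeta=\omega$, so $Q_k=z_k$. The point $Q_3$ lies on the open upper edge of $W$, and $Q_4=p_2^-\notin\overline{T^+}$. So $U_6$ does not accumulate here either. On $\partial D$ we have $z_2=R\in W$. Hence the sign near this end of $I$ is $(-1)^3\xi(z_3)=1$.

\smallskip
All the hypotheses of Lemma \ref{degree} now hold, and the theorem follows.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
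The data $(2,2,m)_\cyc$ has positive entropy only for $m\geq6$, and Theorem \ref{obstruction} rules it out. By Theorem \ref{cusp}, three families remain.

Consider $(n,n,m)_\tr$. Proposition \ref{odd} realizes it when $n$ is odd. When $n$ is even, Lemma \ref{range} leaves the following cases.
\begin{itemize}
\item If $m\geq4$, then $n\geq4$. Use Proposition \ref{trig} and Example \ref{four}.
\item If $m=3$, use Example \ref{four} for $n=4$, Example \ref{hex} for $n=6$, and Theorem \ref{three} for $n\geq8$.
\item If $m=2$, use Example \ref{hex} for $n=6$, Example \ref{eight} for $n=8$, and Theorem \ref{two} for $n\geq10$.
\end{itemize}
All of these realizations have proper base points.

The data $(n,n,1)_\cyc$ has positive entropy only for $n\geq5$. Then $(n,n,2)_\tr$ has positive entropy too, since the left side of \eqref{char} tends to $2/n+1/2<1$ as $a\to1$. So Lemma \ref{convert} applies.

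Finally, $(n,n,n)_\cyc$ has positive entropy only for $n\geq4$. It is realized by Proposition \ref{lines} for $n=4,5,7,8$, by Proposition \ref{six} for $n=6$, and by Theorem \ref{cycle} for $n\geq9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocubic}]
A realization exists by Theorem \ref{cycle}. Let $f$ be any realization. By \eqref{action}, $\hat f_*^n$ cyclically permutes the three classes $\beta_j=E_{j,0}-E_{\sigma_j,0}$, whose sum is zero. So no $\pm\beta_j$ is effective, and the base points are proper. If some $p_{j,k}$ were infinitely near $p_{i,l}$, we could iterate the effective class $E_{i,l}-E_{j,k}$ until $k$ became $0$ or $n-1$. This would give an infinitely near base point. Hence the $p_{j,k}$ are $3n$ distinct proper points.

Suppose that $f$ properly fixes a cubic $C$. Comparing degrees shows that the base points of $f$ and $f^{-1}$ lie on $C$. Since $6$ divides $n$, the map $\hat f^n$ preserves the proper transform $V$ of each component. So $V\cdot\beta_j$ is independent of $j$, and hence zero. It follows that the $p_j^-$ lie on a single component, and so do the $p_j^+$. Neither triple is collinear. If $C$ were reducible, both triples would therefore lie on a conic, which $f$ would exchange with the remaining line. This is impossible because $n-1$ is odd.

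So $C$ is irreducible, and $f$ acts on it by $z\mapsto az+b$. If $a=1$, then $p_j^+=p_j^-+2b$ and the orbits end too soon. If $a\neq1$ and $C$ is smooth or nodal, then $f|_C$ has order at most $6<n$, which is also impossible. Thus $C$ is cuspidal. By Proposition \ref{diller}, after scaling so that $\eta=1$, equations \eqref{ys} and \eqref{char} hold with distinct $y_j$. Taking differences in \eqref{ys} gives $1+a^n+a^{2n}=0$, and summing gives $\sum y_j=3/(a^n-1)$. Then \eqref{char} yields $a=(2a^n+1)/(a^n+2)=e^{\pm\pi i/3}$. So $a^n=1$, a contradiction.
\end{proof}

\end{document}
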